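\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{proofclaim}[1]{\begin{proof}[Proof of Claim #1]}{\end{proof}}

\newcommand{\PT}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\Pone}{\mathrm{P}^{\mathrm{NP}[1]}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sh}{\mathit{sh}}
\newcommand{\nbd}{\mathit{not}\ }

\title{On the complexity of identifying extensions of\\ Head Elementary Set Free programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

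\begin{document}
\maketitle

\begin{abstract}
Fassetti and Palopoli proved that identifying head-elementary-set-free (HEF)
programs is $\coNP$-complete. This note shows that the difficulty cannot be
avoided by enlarging the class. Every class that contains the HEF programs and on
which shifting preserves stable models is $\coNP$-hard. The same holds under every
restriction on rule arities, except those that make HEF coincide with
head-cycle-freeness. Replacing shifting by another method does not help: some
polynomial-time recognizable class containing the HEF programs has its consistency
problem in $\NP$ if and only if the polynomial hierarchy collapses to $\Pone$. For
classes recognizable in $\NP$, the equivalent condition is a collapse to $\DP$.
\end{abstract}

\section{Introduction}

Deciding whether a disjunctive logic program is consistent, that is, whether it
has a stable model, is $\Sigma^P_2$-complete \cite{EG95}. Fragments of lower
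complexity are therefore valuable, provided that a solver can tell when its input
belongs to them. Head-cycle-free (HCF) programs \cite{BD94} are the standard
example. They are recognized in linear time, and shifting turns them into
nondisjunctive programs with the same stable models. Gebser, Lee and Lierler
\cite{GLL07,GLL11} showed that shifting remains correct on the larger class of
head-elementary-set-free (HEF) programs. However, Fassetti and Palopoli
\cite{FP10} proved that identifying HEF programs is $\coNP$-complete. They closed
by asking for tractable generalizations of HCF, and for simple subclasses of
programs on which the HEF property is easier to test.

Later work has approached HEF from both sides. Ji, Wan and Xiao \cite{JWX15} gave
a polynomial-time recognizable class lying between HCF and HEF. Angiulli et al.\
\cite{ABFP14} gave a polynomial-time model minimization algorithm that is correct
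on a strict superset of the HEF theories and performs no recognition. A superset
of a hard set may well be easy, so the theorem of \cite{FP10} leaves room for the
best possible outcome: an efficiently recognizable class that contains \emph{all}
HEF programs and keeps their good properties. This note determines exactly when
such a class exists. The results are the following.

\begin{enumerate}
\item Every class that contains the HEF programs and on which shifting is correct
is $\coNP$-hard. Moreover, in each of the classes defined by rule arities in the
sense of Truszczy\'nski \cite{Tru11}, either this hardness persists or HEF
coincides with HCF (Theorem~\ref{theo:dichotomy}). Three occurrences of each atom
suffice for hardness, and two do not.

\item Suppose that shifting is no longer required, and that consistency is only
asked to be in $\NP$. A polynomial-time recognizable class of this kind containing
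the HEF programs exists if and only if $\PH=\Pone$. One recognizable in $\NP$
exists if and only if $\PH=\DP$ (Theorem~\ref{theo:main}). Both equivalences hold
within every arity class whose consistency problem is $\Sigma^P_2$-complete.

\item The existence of a polynomial-time recognizable class containing the HEF
programs and having polynomial-time stable model checking is equivalent to a
statement about satisfiability alone, which also implies
$\NP\subseteq\PT/\mathrm{poly}$ (Theorem~\ref{theo:checking}).
\end{enumerate}

The hardness theorem of \cite{FP10} is the case of the first result in which the
class is HEF itself and no arity is excluded. Since the second result is an
equivalence, its complexity assumptions cannot be weakened.

Section~\ref{sect:prelim} fixes the notation. Section~\ref{sect:hef} recalls HEF
programs and defines their extensions. Sections~\ref{sect:shift},
\ref{sect:easy} and \ref{sect:checking} prove the three results, in this order.

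\section{Preliminaries}\label{sect:prelim}

The notation follows \cite{FP10}. A \emph{program} is a finite set of
propositional rules $B,F\rightarrow H$, where the head $H$ and the positive body
$B$ are sets of atoms and $F$ is a set of negated atoms $\nbd a$. Heads are read
as disjunctions and bodies as conjunctions. A rule is \emph{disjunctive} if
$|H|>1$, and a \emph{constraint} if $H=\emptyset$. For a set $M$ of atoms, the
\emph{reduct} $\P^M$ consists of the rules $B\rightarrow H$ such that
$B,F\rightarrow H$ is in $\P$ and no atom negated in $F$ is in $M$. The set $M$ is
a \emph{stable model} of $\P$ if it is a minimal model of $\P^M$.

The \emph{dependency graph} of $\P$ has the atoms as nodes, with an edge from $b$
to $a$ whenever some rule has $b\in B$ and $a\in H$. A set of atoms is a
\emph{disjunctive set} if it contains two atoms of one head. A program is
\emph{HCF} if no strongly connected component of its dependency graph is a
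disjunctive set.

The \emph{shift} $\sh(\P)$ \cite{GLPT91} replaces each disjunctive rule
$B,F\rightarrow H$ by the rules
\[
B,\;F,\;\{\nbd a' : a'\in H\setminus\{a\}\}\rightarrow a \qquad (a\in H).
\]
Call $\P$ \emph{shiftable} if $\P$ and $\sh(\P)$ have the same stable models.
Consistency of nondisjunctive programs, and so of $\sh(\P)$, is in $\NP$.

\begin{definition}[Arity Class \cite{Tru11}]
The \emph{arity} of $B,F\rightarrow H$ is $[\,|H|,|B|,|F|\,]$. Let $\Delta$ be a
set of arities that is closed under decreasing a component, except that a positive
first component need not be decreased to $0$. The programs all of whose rules have
arities in $\Delta$ form an \emph{arity class}, which is said to \emph{admit} the
arities in $\Delta$.
\end{definition}

Examples are the class of all programs, the negation-free programs, and the
dual-normal programs \cite{FTW15}, in which $|B|\le 1$ for every rule with a
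nonempty head. Call an arity class \emph{full} if it admits $[2,0,0]$, $[1,2,0]$,
and at least one of $[0,0,1]$ and $[1,0,1]$.

\begin{proposition}[\cite{Tru11}]\label{prop:tru}
Every arity class is recognizable in polynomial time. Its consistency problem is
$\Sigma^P_2$-complete if the class is full, and is in $\NP$ otherwise.
\end{proposition}

As usual, $\PH$ is the polynomial hierarchy, $\DP$ is the class of differences
$L_1\setminus L_2$ of two $\NP$ sets, and $\Pone$ is the class of sets decidable in
polynomial time with one query to SAT. One has
\[
\NP\cup\coNP\subseteq\Pone\subseteq\DP\subseteq\Sigma^P_2\cap\Pi^P_2 .
\]
Hardness is meant under polynomial-time many-one reductions. A \emph{formula} is
always a propositional formula in conjunctive normal form.

\section{Head-elementary-set-free programs and their extensions}\label{sect:hef}

This section collects the definitions and the known facts on which the proofs
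rely, and then introduces the classes to be studied.

\begin{definition}[Elementary Set, HEF Program \cite{GLL07,GLL11}]
Let $E$ be a nonempty set of atoms of $\P$. A subset $O$ of $E$ is \emph{outbound}
in $E$ if some rule $B,F\rightarrow H$ of $\P$ satisfies
\[
\emptyset\ne H\cap E\subseteq O \qquad\text{and}\qquad
\emptyset\ne B\cap E\subseteq E\setminus O .
\]
The set $E$ is \emph{elementary} if each of its nonempty proper subsets is outbound
in it. The program $\P$ is \emph{HEF} if none of its elementary sets is a
disjunctive set.
\end{definition}

\begin{proposition}[\cite{GLPT91,GLL07,GLL11}]\label{prop:shift}
Every stable model of $\sh(\P)$ is a stable model of $\P$. Every HEF program is
shiftable.
\end{proposition}

\begin{proposition}[{\cite[Theorems 1 and 2]{FP10}}]\label{prop:elem}
Let $E$ be elementary for $\P$, with $|E|>1$.
\begin{enumerate}
\item[(i)] $E$ induces a strongly connected subgraph of the dependency graph.
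\item[(ii)] For each $a\in E$, some rule has $H\cap E=\{a\}$ and $a\notin B$, and
some rule has $B\cap E=\{a\}$ and $a\notin H$.
\end{enumerate}
\end{proposition}

The \emph{projection} of $B,F\rightarrow H$ on $E$ is $B\cap E\rightarrow H\cap E$.
Call $(E,\mathcal{Q})$ an \emph{obstruction} for $\P$ if $E$ is a disjunctive set
for $\P$, $\mathcal{Q}$ is a set of projections on $E$ of rules of $\P$, each with a
nonempty body and a single head atom, and $E$ is elementary for $\mathcal{Q}$.

\begin{proposition}[{\cite[Theorems 3 and 4]{FP10}}]\label{prop:obstruction}
A program is not HEF if and only if it has an obstruction, and obstructions can be
verified in polynomial time. Hence identifying HEF programs is in $\coNP$.
\end{proposition}

By the Cook--Levin construction, one can thus compute in polynomial time a formula
$\Phi_\P$ that is satisfiable exactly when $\P$ is not HEF. Any obstruction for
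$\P$ can be converted in polynomial time into an assignment satisfying $\Phi_\P$.

\begin{definition}[Extension]
Let $\F$ be an arity class. An \emph{extension of HEF in $\F$} is a class
$\C\subseteq\F$ that contains every HEF program of $\F$. It is \emph{shiftable} if
all its programs are. It is \emph{easy} if there is a set $N\in\NP$ such that each
$\P\in\C$ is consistent exactly when $\P\in N$.
\end{definition}

Shiftable extensions are easy. So are the extensions on which stable models can be
checked in polynomial time, and those that have any consistency-preserving
polynomial-time translation into nondisjunctive programs or into formulas.

\begin{example}
The program $\{\rightarrow b\vee c;\ a\rightarrow b;\ a\rightarrow c;\
b\wedge c\rightarrow a\}$ is not HCF. It is HEF, since $\{b,c\}$ is not strongly
connected and $\{a,c\}$ is not outbound in $\{a,b,c\}$. The program
$\{\rightarrow a\vee b;\ a\rightarrow b;\ b\rightarrow a\}$ has the stable model
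$\{a,b\}$, while its shift has none. It is dual-normal, so adding the dual-normal
programs to the HEF programs gives an extension that is easy but not shiftable.
\end{example}

\section{Complexity Analysis: Shiftable Extensions}\label{sect:shift}

The reduction of this section starts from the following problem, which is
$\NP$-complete \cite{FHW80}: given a directed graph $G$ and two distinct nodes $p$
and $q$, decide whether some simple cycle passes through both.

It may be assumed that all in-degrees and out-degrees are at most two, and that
those of $p$ and $q$ equal one. Indeed, replace each node $v$ by a path
$v^-\to v\to v^+$. Route the edges entering $v$ through a binary tree directed
towards $v^-$, and the edges leaving $v$ through a binary tree directed away from
$v^+$. A cycle that enters this gadget must pass through $v$, so the answer is
unchanged.

Let $\mathit{in}(v)$ and $\mathit{out}(v)$ be the sets of edges entering and
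leaving $v$. Two programs are built, with the nodes and edges of $G$ as atoms. The
program $\P^G_1$ has the rules
\begin{enumerate}
\item $\rightarrow p\vee q$;
\item $v\rightarrow\bigvee\mathit{out}(v)$, for each node $v$ with
$\mathit{out}(v)\ne\emptyset$;
\item $e\rightarrow w$, for each edge $e=(v,w)$.
\end{enumerate}
The program $\P^G_2$ uses further atoms $s_e$, called \emph{selectors}, and has
the rules
\begin{enumerate}
\item $\rightarrow p\vee q$;
\item $v\rightarrow e$, for each edge $e=(v,w)$;
\item $\bigwedge\mathit{in}(w)\rightarrow w$, for each node $w$ with
$\mathit{in}(w)\ne\emptyset$;
\item $\rightarrow s_e\vee s_{e'}$, \ $s_e\rightarrow e$ \ and \
$s_{e'}\rightarrow e'$, for each node entered by two edges $e\ne e'$.
\end{enumerate}
The first program lies in every arity class that admits $[2,1,0]$. The second lies
in every arity class that admits $[2,0,0]$ and $[1,2,0]$. In both, each atom occurs
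in at most three rules.

\begin{theorem}[Shiftable Extensions--Dichotomy]\label{theo:dichotomy}
Let $\F$ be an arity class.
\begin{enumerate}
\item[(i)] If $\F$ admits $[2,1,0]$, or admits both $[2,0,0]$ and $[1,2,0]$, then
every shiftable extension of HEF in $\F$ is $\coNP$-hard. In particular,
identifying the HEF programs of $\F$ is $\coNP$-complete. Both statements hold even
on programs in which each atom occurs in at most three rules.
\item[(ii)] Otherwise, a program of $\F$ is HEF if and only if it is HCF.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) rests on two claims.

\begin{claim}\label{claim:nocycle}
If no simple cycle of $G$ contains $p$ and $q$, then $\P^G_1$ and $\P^G_2$ are HEF.
\end{claim}
\begin{proofclaim}{\ref{claim:nocycle}}
Let $E$ be an elementary set of either program, with $|E|>1$. By
Proposition~\ref{prop:elem}(i), $E$ is strongly connected. It contains no selector,
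since selectors have no predecessors in the dependency graph. On the other atoms,
the dependency graph is $G$ with every edge subdivided once.

Let $e=(v,w)$ be an edge in $E$. In $\P^G_1$, only the rule
$v\rightarrow\bigvee\mathit{out}(v)$ has $e$ in its head. By
Proposition~\ref{prop:elem}(ii), no other edge leaving $v$ is in $E$. Hence each
atom of $E$ has at most one successor in $E$. In $\P^G_2$, only the rule
$\bigwedge\mathit{in}(w)\rightarrow w$ has $e$ in its body, so no other edge
entering $w$ is in $E$. Hence each atom of $E$ has at most one predecessor in $E$.

In both cases, strong connectivity forces $E$ to consist of the nodes and edges of
a simple cycle of $G$. Such a set contains neither both $p$ and $q$, nor two edges
leaving one node, nor a selector. So it is not a disjunctive set.
\end{proofclaim}

\begin{claim}\label{claim:cycle}
If a simple cycle of $G$ contains $p$ and $q$, then neither $\P^G_1$ nor $\P^G_2$
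is shiftable.
\end{claim}
\begin{proofclaim}{\ref{claim:cycle}}
Let $K$ be the set of nodes and edges of the cycle. It is a model of $\P^G_1$. Any
model included in $K$ contains $p$ or $q$ and then, following the cycle, all of
$K$. So $K$ is a stable model of $\P^G_1$. As $p,q\in K$, every rule of
$\sh(\P^G_1)^K$ has a nonempty body. The empty set is then a model of this reduct,
and $K$ is not a stable model of $\sh(\P^G_1)$.

For $\P^G_2$, choose a set $S$ containing exactly one selector from each rule
$\rightarrow s_e\vee s_{e'}$, and no $s_e$ with $e\in K$. This is possible because
$K$ has at most one edge entering each node. Call a set \emph{closed} if it
includes $S$ and satisfies the nondisjunctive rules of $\P^G_2$. A closed set
contains every edge outside $K$ that enters a node of $K$. Hence a closed set that
meets $K$ includes $K$.

Let $M$ be the least closed set containing $p$. It is a model of $\P^G_2$, it
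includes $K$, and its selectors are those of $S$. Any model included in $M$ must
include $S$ and contain $p$ or $q$. It is therefore closed and contains $p$, so it
equals $M$. Thus $M$ is stable.

The reduct $\sh(\P^G_2)^M$ consists of the nondisjunctive rules of $\P^G_2$ and the
facts $\rightarrow s$ for $s\in S$. Each of its rules with head in $K$ has a body
atom in $K$, or has as its body a selector outside $M$. So $M\setminus K$ is a
model of the reduct, and $M$ is not a stable model of $\sh(\P^G_2)$.
\end{proofclaim}

Under the hypothesis of (i), there is an $i\in\{1,2\}$ with $\P^G_i\in\F$ for all
$G$. Let $\C$ be a shiftable extension of HEF in $\F$. By the two claims,
$\P^G_i\in\C$ if and only if no simple cycle contains $p$ and $q$. Hence $\C$ is
$\coNP$-hard. The statement on HEF itself follows from
Propositions~\ref{prop:shift} and \ref{prop:obstruction}.

Now consider (ii). If $\F$ does not admit $[2,0,0]$, its programs have no
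disjunctive rules, and are both HCF and HEF. Otherwise $\F$ admits neither
$[2,1,0]$ nor $[1,2,0]$, so every rule with $H\ne\emptyset$ and $B\ne\emptyset$ has
$|H|=|B|=1$. Let $E$ be a strongly connected component and $O$ a nonempty proper
subset of $E$. Some edge leads from $E\setminus O$ to $O$, and a rule inducing it
makes $O$ outbound. So every component is elementary, and HEF implies HCF. The
converse holds for all programs, by Proposition~\ref{prop:elem}(i).
\end{proof}

The bound of three occurrences is optimal. If an elementary set contains two atoms
of the head of a rule $\delta$, then Proposition~\ref{prop:elem}(ii) places each of
them in two distinct rules other than $\delta$. So a program in which each atom
occurs in at most two rules is always HEF.

\begin{corollary}
Let $\F$ be as in Theorem~\ref{theo:dichotomy}(i). Some shiftable extension of HEF
in $\F$ is in $\PT$ if and only if $\PT=\NP$, and some is in $\NP$ if and only if
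$\NP=\coNP$.
\end{corollary}
\begin{proof}
Necessity follows from the theorem. For sufficiency, take the HEF programs of $\F$.
\end{proof}

\section{Complexity Analysis: Easy Extensions}\label{sect:easy}

This section allows any method in place of shifting. If an arity class is not
full, then by Proposition~\ref{prop:tru} the whole class is an easy extension
recognizable in polynomial time. So, from now on, $\F$ is a full arity class, for
instance the class of all programs.

The main tool is a program that is HEF when a formula $\Phi$ is unsatisfiable, and
that encodes an arbitrary $\Sigma^P_2$ question when $\Phi$ is satisfiable. It is
obtained from the saturation encoding of Eiter and Gottlob \cite{EG95} by routing
all positive cycles between atoms of that encoding through a chain that tests
$\Phi$. The idea of testing a clause by a body atom that must stay outside the
elementary set comes from \cite{FP10}.

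Let $\Phi=C_1\wedge\dots\wedge C_n$ be a formula on the variables $A_1,\dots,A_m$,
and put $t=n+m$. A \emph{sentence} is an expression
$\Psi=\exists X\,\forall Y\,\Gamma$, where $\Gamma$ is a circuit of binary AND and
OR gates whose inputs are literals over $X\cup Y$. Deciding the truth of sentences
is $\Sigma^P_2$-complete. The variables of $\Phi$ and $\Psi$ are taken to be
disjoint, and $\bar\ell$ is the opposite of the literal $\ell$.

The atoms of the program $\P(\Phi,\Psi)$ are: the literals over all these
variables; the gates of $\Gamma$, the output gate being named $c_0$; further atoms
$c_1,\dots,c_t$; and an atom $b_\ell$ for each literal $\ell$ over
$A_1,\dots,A_m$. Its rules are
\begin{enumerate}
\item $\rightarrow v\vee\bar v$, for each variable $v$;
\item $g_1\wedge g_2\rightarrow g$ for each AND gate $g$ with inputs $g_1,g_2$, and
$g_1\rightarrow g$, $g_2\rightarrow g$ for each OR gate $g$ with inputs $g_1,g_2$;
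\item $\ell\rightarrow b_\ell$, for each literal $\ell$ over $A_1,\dots,A_m$;
\item $c_{j-1}\wedge b_\ell\rightarrow c_j$, for $1\le j\le n$ and each literal
$\ell$ of $C_j$;
\item $c_{n+i-1}\rightarrow b_\ell$ \ and \
$b_\ell\wedge\bar\ell\rightarrow c_{n+i}$, for $1\le i\le m$ and
$\ell\in\{A_i,\bar A_i\}$;
\item $c_t\rightarrow y$ \ and \ $c_t\rightarrow\bar y$, for each $y\in Y$;
\item the constraint $\nbd c_t\rightarrow$\,.
\end{enumerate}
If $\F$ does not admit $[0,0,1]$, replace rule 7 by $\nbd c_t\rightarrow z_1$,
$\nbd z_3\rightarrow z_2$ and $z_1\wedge z_2\rightarrow z_3$, with new atoms
$z_1,z_2,z_3$. These rules create no cycle in the dependency graph. They eliminate
the stable models that lack $c_t$ and add $z_2$ to the others, so the replacement
is ignored below. Thus $\P(\Phi,\Psi)$ belongs to $\F$, and it is computable in
polynomial time.

\begin{lemma}\label{lemma:hef}
If $\Phi$ is unsatisfiable, then $\P(\Phi,\Psi)$ is HEF.
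\end{lemma}
\begin{proof}
Suppose that some elementary set $E$ is a disjunctive set. By
Proposition~\ref{prop:elem}(i), $E$ is strongly connected. Literals over variables
outside $Y$ have no predecessors in the dependency graph, so they are not in $E$
and can be deleted from the graph. Hence $y,\bar y\in E$ for some $y\in Y$. The
only predecessor of $y$ is $c_t$, so $c_t\in E$.

Give level $0$ to the gates and to the literals over $Y$, level $j$ to $c_j$, and
level $n+i-\frac12$ to $b_{A_i}$ and $b_{\bar A_i}$. The only edges that increase
the level are $(c_{j-1},c_j)$ for $j\le n$, and the edges $(c_{n+i-1},b_\ell)$ and
$(b_\ell,c_{n+i})$ of rules 5. None of them skips a level. As $E$ contains a path
from $y$ to $c_t$, it meets every level. In particular it contains $b_{A_i}$ or
$b_{\bar A_i}$ for each $i$. So the set $T=\{\ell : b_\ell\notin E\}$ has no pair
of opposite literals.

Fix $j$ with $1\le j\le n$, and let $O$ be the set of atoms of $E$ of level at
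least $j$. It contains $c_t$ but not $y$, so some rule makes it outbound. That rule
induces an edge from a level below $j$ to a level at least $j$. It must therefore
be $c_{j-1}\wedge b_\ell\rightarrow c_j$ for some literal $\ell$ of $C_j$. Its body
is disjoint from $O$, while $b_\ell$ has level greater than $n$. Hence
$b_\ell\notin E$, that is, $\ell\in T$. So $T$ meets every clause, and $\Phi$ is
satisfiable.
\end{proof}

Let $\alpha$ and $\xi$ be truth assignments to the variables of $\Phi$ and to $X$.
Denote by $M(\alpha,\xi)$ the least model of rules 2--6 that contains the literals
true under $\alpha$ and $\xi$, and all the literals over $Y$.

\begin{lemma}\label{lemma:stable}
The stable models of $\P(\Phi,\Psi)$ are among the sets $M(\alpha,\xi)$. The set
$M(\alpha,\xi)$ is stable if and only if $\alpha$ satisfies $\Phi$ and
$\Gamma(\xi,\eta)$ is true for every assignment $\eta$ to $Y$. Hence
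$\P(\Phi,\Psi)$ is consistent if and only if $\Phi$ is satisfiable and $\Psi$ is
true.
\end{lemma}
\begin{proof}
Let $L(\alpha,\xi,\eta)$ be the least model of rules 2--6 that contains the
literals true under $\alpha$, $\xi$ and $\eta$.

\begin{claim}\label{claim:chain}
$c_t\in L(\alpha,\xi,\eta)$ if and only if $\alpha$ satisfies $\Phi$ and
$\Gamma(\xi,\eta)$ is true.
\end{claim}
\begin{proofclaim}{\ref{claim:chain}}
Assume the two conditions. Rules 2 derive $c_0$, and rules 3 and 4 derive
$c_1,\dots,c_n$. Rules 5, applied for each $i$ to the false literal over $A_i$,
then derive $c_{n+1},\dots,c_t$.

Conversely, consider a derivation from the true literals in which no atom is
derived twice and $c_t$ comes last. It does not use rules 6, so it involves only
true literals and true gates. The rule $b_\ell\wedge\bar\ell\rightarrow c_{n+i}$
can then be used only for a false $\ell$, and for such an $\ell$ the atom $b_\ell$
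can be derived only from $c_{n+i-1}$. It follows that $c_0,\dots,c_t$ are all
derived, in this order, and that no $b_\ell$ with $\ell$ false is derived before
$c_n$. So $\Gamma(\xi,\eta)$ is true, and for each $j\le n$ the rule deriving $c_j$
exhibits a true literal of $C_j$.
\end{proofclaim}

The stable models are the minimal models of rules 1--6 that contain $c_t$. Each
set $L(\alpha,\xi,\eta)$ is a model of rules 1--6, and each model of these rules
includes such a set. Moreover $L(\alpha,\xi,\eta)\subseteq M(\alpha,\xi)$, and by
rules 6 equality holds if $c_t\in L(\alpha,\xi,\eta)$. So every stable model has
the form $M(\alpha,\xi)$.

If $M(\alpha,\xi)$ is stable, then by minimality it equals $L(\alpha,\xi,\eta)$ for
every $\eta$, and all these sets contain $c_t$. Conversely, suppose that they all
contain $c_t$, so that they all equal $M(\alpha,\xi)$. The set $M(\alpha,\xi)$
contains no literal that is false under $\alpha$ or $\xi$. So any model of rules
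1--6 inside it includes $L(\alpha,\xi,\eta)$ for some $\eta$. Hence
$M(\alpha,\xi)$ is minimal, and therefore stable. Claim~\ref{claim:chain} completes
the proof.
\end{proof}

The two lemmas force a choice on any extension. Either it separates the
satisfiable formulas $\Phi$ from the unsatisfiable ones, or it lets in a program
that encodes $\Psi$. Exploiting such an alternative is a form of Kadin's easy/hard
argument \cite{Kad88}, which was developed further in \cite{BF99,BCF03}.

\begin{theorem}[Easy Extensions]\label{theo:main}
Let $\F$ be a full arity class.
\begin{enumerate}
\item[(i)] Some easy extension of HEF in $\F$ is in $\NP$ if and only if
$\PH=\DP$.
\item[(ii)] Some easy extension of HEF in $\F$ is in $\PT$ if and only if
$\PH=\Pone$.
\end{enumerate}
\end{theorem}

\begin{proof}
($\Rightarrow$) Let $\C\in\NP$ be an easy extension, and let $N\in\NP$ agree with
consistency on $\C$. For a pair $w=(\Psi_0,\Psi_1)$ of sentences, put
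\[
D_w=\{\Phi : \P(\Phi,\Psi_0)\in\C \text{ and } \P(\Phi,\Psi_1)\in\C\}.
\]
By Lemma~\ref{lemma:hef}, $D_w$ contains every unsatisfiable formula. The relation
$\Phi\in D_w$ is in $\NP$, and it is in $\PT$ if $\C$ is.

Write $\Psi_0=\exists X\,\forall Y\,\Gamma$. For each assignment $\xi$ to $X$, let
$\Phi_\xi$ be a formula, computed in polynomial time, that is unsatisfiable exactly
when $\Gamma(\xi,\eta)$ is true for all $\eta$. The statement that
$\Phi_\xi\in D_w$ for some $\xi$ is an $\NP$ property of $w$. So one can compute in
polynomial time a formula $\Theta_w$ that is satisfiable exactly when this
statement holds. Fix a polynomial $s$ such that $\Theta_w$ and all the $\Phi_\xi$
have length at most $s(|w|)$.

Call $w$ \emph{exposed} if $D_w$ contains a satisfiable formula $\Phi$ of length at
most $s(|w|)$. For $k\in\{0,1\}$, let $V_k(w)$ state that some such $\Phi$ also has
$\P(\Phi,\Psi_k)\in N$. Being exposed, $V_0$ and $V_1$ are all $\NP$ properties of
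$w$.

\begin{claim}\label{claim:exposed}
(a) $V_k(w)$ holds if and only if $w$ is exposed and $\Psi_k$ is true.
(b) If $w$ is not exposed, then $\Psi_0$ is false if and only if $\Theta_w\in D_w$.
\end{claim}
\begin{proofclaim}{\ref{claim:exposed}}
If $\Phi\in D_w$ is satisfiable, then $\P(\Phi,\Psi_k)$ is in $\C$. By
Lemma~\ref{lemma:stable}, it is then in $N$ exactly when $\Psi_k$ is true. This
gives (a). If $w$ is not exposed, a formula of length at most $s(|w|)$ is in $D_w$
exactly when it is unsatisfiable. So $\Psi_0$ is true if and only if some
$\Phi_\xi$ is in $D_w$. This holds if and only if $\Theta_w$ is satisfiable, that
is, $\Theta_w\notin D_w$.
\end{proofclaim}

Given a sentence $\Psi$, take $w=(\Psi,\Psi)$. By the claim,
\[
\Psi\text{ is false}\iff
\bigl(w\text{ is exposed, or }\Theta_w\in D_w\bigr)\text{ and not }V_0(w).
\]
The right-hand side is a $\DP$ condition. Hence
$\Pi^P_2\subseteq\DP\subseteq\Sigma^P_2$, and so
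$\PH=\Sigma^P_2=\Pi^P_2=\DP$.

Suppose, further, that $\C\in\PT$. Since $\Sigma^P_2=\Pi^P_2$, from a sentence
$\Psi_0$ one can compute in polynomial time a sentence $\Psi_1$ of the opposite
truth value. Take $w=(\Psi_0,\Psi_1)$ and test in polynomial time whether
$\Theta_w\in D_w$. If so, $\Psi_0$ is true exactly when $V_0(w)$ holds. If not,
$\Psi_0$ is false exactly when $V_1(w)$ holds. For exposed $w$, both assertions
follow from part (a) of the claim. For other $w$, both $V_0(w)$ and $V_1(w)$ fail,
and the assertions follow from part (b). One query to SAT thus decides $\Psi_0$,
and $\PH=\Sigma^P_2=\Pone$.

\medskip
($\Leftarrow$) Either collapse gives $\PH=\DP$. Let $W$ be the set of programs $\P$
such that $\P$ is inconsistent or $\sh(\P)$ is consistent. As $W\in\PH$, there are
$L_1,L_2\in\NP$ with $W=L_1\setminus L_2$. By Proposition~\ref{prop:shift}, all HEF
programs are in $W$, hence in $L_1$, and for every program $\P$,
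\begin{equation}\label{eq:cons}
\P\text{ is consistent}\iff
\sh(\P)\text{ is consistent, or }\P\in L_2,\text{ or }\P\notin L_1 .
\end{equation}
On $L_1$ the last alternative does not occur. So $L_1\cap\F$ is an easy extension
in $\NP$, which proves (i).

Now assume $\PH=\Pone$. Fix a polynomial-time verifier for $L_1$ whose certificates
for $\P$ are bit strings of length $r=r(|\P|)\ge1$. Let $J$ be the set of triples
$(\P,i,\Phi)$, with $1\le i\le r$, such that either
\begin{itemize}
\item $\P\in L_1$ and bit $i$ of its lexicographically first certificate is $1$, or
\item $\P\notin L_1$ and $\Phi$ is satisfiable.
\end{itemize}
Since $J\in\PH$, some polynomial-time machine decides $J$ with exactly one query to
SAT. On input $(\P,i,\Phi)$, let $Q(\P,i,\Phi)$ be the query. Let
$d_0(\P,i,\Phi)$ and $d_1(\P,i,\Phi)$ be the output bits when the query is answered
``no'' and ``yes'', respectively. All three are computable in polynomial time.

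For each $i\le r$, search for an assignment satisfying the formula $\Phi_\P$ of
Section~\ref{sect:hef}, using $d_0(\P,i,\cdot)$ as if it were a satisfiability
test. That is, fix the variables one at a time by adding unit clauses, and make a
variable true exactly when the test accepts the resulting formula. The formulas
tested have length at most $u(|\P|)$, for a polynomial $u$. Let $\C$ consist of the
programs of $\F$ for which none of the $r$ searches ends in a satisfying
assignment. Then $\C\in\PT$. It is an extension of HEF, because $\Phi_\P$ is
unsatisfiable when $\P$ is HEF.

Let $R$ be the set of programs $\P$ for which there are formulas
$\Phi_1,\dots,\Phi_r$ of length at most $u(|\P|)$ such that every $Q(\P,i,\Phi_i)$
is satisfiable and the string
\[
d_1(\P,1,\Phi_1)\,\cdots\,d_1(\P,r,\Phi_r)
\]
is not a certificate for $\P\in L_1$. This set is in $\NP$.

\begin{claim}\label{claim:R}
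A program $\P\in\C$ is in $R$ if and only if $\P\notin L_1$.
\end{claim}
\begin{proofclaim}{\ref{claim:R}}
Let $\P\in L_1$. Whenever $Q(\P,i,\Phi_i)$ is satisfiable, $d_1(\P,i,\Phi_i)$ is
the correct output, namely bit $i$ of the first certificate. So if all $r$ queries
are satisfiable, the displayed string is a certificate. Hence $\P\notin R$.

Let $\P\notin L_1$. Then $\P$ is not HEF, so $\Phi_\P$ is satisfiable. As
$\P\in\C$, all $r$ searches fail. So for each $i$ the test $d_0(\P,i,\cdot)$ is
wrong about the satisfiability of some formula $\Phi_i$ of length at most
$u(|\P|)$. Since $\P\notin L_1$, the correct output on $(\P,i,\Phi_i)$ is the
satisfiability of $\Phi_i$. Hence ``no'' is the wrong answer to the query, and
$Q(\P,i,\Phi_i)$ is satisfiable. No string is a certificate for $\P\in L_1$, so
$\P\in R$.
\end{proofclaim}

By the claim, on $\C$ the condition $\P\notin L_1$ in (\ref{eq:cons}) can be
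replaced by the $\NP$ condition $\P\in R$. So $\C$ is easy, which proves (ii).
\end{proof}

Buhrman, Chang and Fortnow \cite{BCF03} proved that $\PH=\DP$ if and only if
$\coNP$ is contained in $\NP$ with one bit of advice per input length. The
condition in part (i) thus differs from $\NP=\coNP$ by a single advice bit.

\section{Complexity Analysis: Stable Model Checking}\label{sect:checking}

It remains to consider the polynomial-time model checking that HEF programs enjoy.
The algorithm in the next lemma is in essence known \cite{GLL11,ABFP14}. A proof is
included because a version that returns an obstruction is needed.

\begin{lemma}\label{lemma:check}
There is a polynomial-time algorithm that, given $\P$ and $M$, either correctly
decides whether $M$ is a stable model of $\P$ or returns an obstruction for $\P$.
\end{lemma}
\begin{proof}
Reject if $M$ is not a model of $\P$. Call a rule \emph{active} if its body is true
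in $M$ and $|H\cap M|=1$. Call $U\subseteq M$ \emph{loose} if no active rule has
$H\cap M\subseteq U$ and $B\cap U=\emptyset$. Every $S\subseteq M$ has a largest
loose subset. It is found by repeatedly deleting from $S$ an atom $a$ for which
some active rule has $H\cap M=\{a\}$ and $B\cap S=\emptyset$.

If $M'\subsetneq M$ is a model of $\P^M$, then $M\setminus M'$ is loose. So $M$ is
stable if it has no nonempty loose subset. Otherwise, compute a minimal nonempty
loose set $U$: start from the largest one, and pass to a nonempty loose subset of
some $U\setminus\{a\}$, $a\in U$, as long as there is one.

Suppose that $U$ is not a disjunctive set. A rule of $\P^M$ violated by
$M\setminus U$ would have $B\subseteq M\setminus U$ and
$\emptyset\ne H\cap M\subseteq U$. It would then come from an active rule, which
contradicts the looseness of $U$. So $M\setminus U$ is a model of $\P^M$, and $M$
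is not stable.

Suppose that $U$ is a disjunctive set. No nonempty proper subset $O$ of $U$ is
loose, so some active rule has $H\cap M\subseteq O$ and $B\cap O=\emptyset$. Since
$U$ is loose, this rule has $B\cap U\ne\emptyset$, and so it makes $O$ outbound.
Hence $U$, together with the projections on $U$ of the active rules whose head and
positive body both meet $U$, is an obstruction.
\end{proof}

Condition (b) below says that SAT has a polynomial-time heuristic such that any
single mistake, together with a proof of the mistake, unlocks all instances up to
that length.

\begin{theorem}[Extensions with Tractable Checking]\label{theo:checking}
Let $\F$ be a full arity class. The following are equivalent.
\begin{enumerate}
\item[(a)] There are an extension $\C\in\PT$ of HEF in $\F$ and a polynomial-time
algorithm that, given $\P\in\C$ and $M$, decides whether $M$ is a stable model of
$\P$.
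\item[(b)] There are a set $D\in\PT$ containing every unsatisfiable formula and a
polynomial-time algorithm that, given $\Phi\in D$, an assignment satisfying $\Phi$,
and a formula $\Phi'$ no longer than $\Phi$, decides whether $\Phi'$ is
satisfiable.
\end{enumerate}
Each of them implies both $\PH=\Pone$ and $\NP\subseteq\PT/\mathrm{poly}$.
\end{theorem}

\begin{proof}
Assume (a). For each $k$, build in time polynomial in $k$ a sentence
$\Psi^k=\exists X\,\forall Y\,\Gamma$ in which $X$ encodes a formula of length at
most $k$, $Y$ encodes an assignment, and $\Gamma$ says that the assignment
falsifies the formula. Put $D=\{\Phi:\P(\Phi,\Psi^{|\Phi|})\in\C\}$. This set is in
$\PT$, and by Lemma~\ref{lemma:hef} it contains every unsatisfiable formula. Let
$\alpha$ satisfy $\Phi\in D$, and let $\xi$ encode $\Phi'$. By
Lemma~\ref{lemma:stable}, $\Phi'$ is unsatisfiable exactly when $M(\alpha,\xi)$ is
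a stable model of $\P(\Phi,\Psi^{|\Phi|})$. The algorithm of (a) decides this, so
(b) holds.

Assume (b). From $\P$ and a set $M$ of its atoms, one can compute in polynomial
time a formula $\Phi_{\P,M}$ that is satisfiable exactly when $M$ is not stable.
Pad $\Phi_\P$ with tautological clauses up to a polynomial length that bounds the
lengths of all these formulas. Then $\C=\{\P\in\F:\Phi_\P\in D\}$ is an extension
in $\PT$. Given $\P\in\C$ and $M$, run the algorithm of Lemma~\ref{lemma:check}. If
it returns an obstruction, convert this into an assignment satisfying $\Phi_\P$,
and decide $\Phi_{\P,M}$ by the algorithm of (b). So (a) holds.

Finally, an extension as in (a) is easy, so $\PH=\Pone$ by
Theorem~\ref{theo:main}. Under (b), for each length $k$ there are two cases. If $D$
contains no satisfiable formula of length $k$, it decides unsatisfiability at that
length. Otherwise, one such formula and an assignment satisfying it serve as advice
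for that length. Hence $\NP\subseteq\PT/\mathrm{poly}$.
\end{proof}

\section{Conclusions}

The $\coNP$-hardness established in \cite{FP10} is shared by every class that
contains the HEF programs and on which shifting is correct. Restricting rule
arities removes it only when HEF reduces to HCF, which settles, for arity classes,
the question on subclasses raised there. Passing to a larger class and a different
solving method succeeds if and only if the polynomial hierarchy collapses to
$\Pone$. Barring that collapse, every polynomial-time recognizable fragment with
consistency in $\NP$ must omit some HEF programs, as the one in \cite{JWX15} does.
For polynomial-time model checking, the exact condition obtained here follows from
$\PT=\NP$ and implies $\PH=\Pone$ and $\NP\subseteq\PT/\mathrm{poly}$. Whether it
is equivalent to a collapse of standard complexity classes is left open.

\begin{thebibliography}{99}

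\bibitem{ABFP14}
F.~Angiulli, R.~Ben-Eliyahu-Zohary, F.~Fassetti and L.~Palopoli.
On the tractability of minimal model computation for some CNF theories.
\emph{Artificial Intelligence} 210, 2014. arXiv:1310.8120.

\bibitem{BD94}
R.~Ben-Eliyahu and R.~Dechter.
Propositional semantics for disjunctive logic programs.
\emph{Annals of Mathematics and Artificial Intelligence} 12:53--87, 1994.

\bibitem{BCF03}
H.~Buhrman, R.~Chang and L.~Fortnow.
One bit of advice.
In \emph{Proc.\ STACS 2003}, LNCS 2607, Springer, 2003.

\bibitem{BF99}
H.~Buhrman and L.~Fortnow.
Two queries.
\emph{Journal of Computer and System Sciences} 59:182--194, 1999.

\bibitem{EG95}
T.~Eiter and G.~Gottlob.
On the computational cost of disjunctive logic programming: propositional case.
\emph{Annals of Mathematics and Artificial Intelligence} 15:289--323, 1995.

\bibitem{FP10}
F.~Fassetti and L.~Palopoli.
On the complexity of identifying head-elementary-set-free programs.
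\emph{Theory and Practice of Logic Programming} 10(1), 2010. arXiv:0905.3802.

\bibitem{FTW15}
J.~K.~Fichte, M.~Truszczy\'nski and S.~Woltran.
Dual-normal logic programs -- the forgotten class.
\emph{Theory and Practice of Logic Programming} 15, 2015. arXiv:1507.05388.

\bibitem{FHW80}
S.~Fortune, J.~Hopcroft and J.~Wyllie.
The directed subgraph homeomorphism problem.
\emph{Theoretical Computer Science} 10:111--121, 1980.

\bibitem{GLL07}
M.~Gebser, J.~Lee and Y.~Lierler.
Head-elementary-set-free logic programs.
In \emph{Proc.\ LPNMR 2007}, Springer, 2007.

\bibitem{GLL11}
M.~Gebser, J.~Lee and Y.~Lierler.
On elementary loops of logic programs.
\emph{Theory and Practice of Logic Programming} 11(6):953--988, 2011.

\bibitem{GLPT91}
M.~Gelfond, V.~Lifschitz, H.~Przymusi\'nska and M.~Truszczy\'nski.
Disjunctive defaults.
In \emph{Proc.\ KR 1991}, Morgan Kaufmann, 1991.

\bibitem{JWX15}
J.~Ji, H.~Wan and P.~Xiao.
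On elementary loops and proper loops for disjunctive logic programs.
In \emph{Proc.\ AAAI 2015}, 2015.

\bibitem{Kad88}
J.~Kadin.
The polynomial time hierarchy collapses if the Boolean hierarchy collapses.
\emph{SIAM Journal on Computing} 17(6):1263--1282, 1988.

\bibitem{Tru11}
M.~Truszczy\'nski.
Trichotomy and dichotomy results on the complexity of reasoning with disjunctive
logic programs.
\emph{Theory and Practice of Logic Programming} 11(6), 2011. arXiv:1007.2816.

\end{thebibliography}

\end{document}
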